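\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\widetilde O}

\begin{document}

\title{Riemann zeros at height $E$ from a periodically kicked qubit in time $E^{1/6}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodically driven qubit can be made to stop tunneling near the zeros of the Riemann zeta function, and the lowest eighty zeros have been observed in this way with a trapped ion. That drive is approximate, it also freezes the qubit at points that are not zeros, and its signal falls as $1/E$ with the height $E$. We construct a drive, for a qubit coupled to a small register, that freezes the qubit exactly at the zeros on the critical line and nowhere else. One period needs a number of gates and qubits polynomial in $\log E$. Observing the qubit gives Hardy's function $Z(E)$ to accuracy $\delta$ in time $E^{1/6}/\delta$, up to logarithms. With quantum random-access memory the time falls to $E^{4/25}/\delta$. The best previous quantum methods need $E^{1/4}/\delta$, and the best published classical bound is $E^{4/13}$. The results are theoretical and do not assume the Riemann hypothesis.
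\end{abstract}

\maketitle

\section{Main}

Riemann found the first few zeros of $\zeta(s)$ by hand \cite{edwards}, and his successors have often tried to pass the job to a physical device. Turing designed one out of gear wheels \cite{booker}, and van der Pol built one around a spinning disc \cite{vdp}. The zeros sought lie on the critical line $s=\frac12+iE$, which according to the Riemann hypothesis contains all the non-trivial ones. They are the real zeros of Hardy's function
\begin{equation}
Z(E)=e^{i\theta(E)}\zeta(\tfrac12+iE),
\end{equation}
where $\theta(E)=\arg\Gamma(\frac14+\frac{iE}{2})-\frac E2\log\pi$. This function is real, so zeros can be found from its changes of sign.

The P\'olya--Hilbert conjecture has prompted many attempts to place the zeros in quantum and wave systems \cite{review,light,dirac}. Creffield and Sierra proposed to detect them by coherent destruction of tunneling \cite{cdt,cs}, and two trapped-ion experiments followed \cite{he20,he21}. In the second, He {\em et al.} resolved eighty zeros with a tunneling rate proportional to $\mathrm{Re}[\zeta(s)/s]$. Their drive has three limitations. The real part also vanishes where $\zeta$ does not. The design needs a period that is both short and long, which leaves a systematic error at every frequency. Finally, the factor $1/s$ makes the signal fade at large height.

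How quickly can a zero at large height be found? The Riemann--Siegel formula gives $Z(E)$ in about $E^{1/2}$ steps, and Hiary reduced this to $E^{4/13+o(1)}$ \cite{hiary}. Exponents between $0.25$ and $0.3$ have been reported for a finite range of heights \cite{lewis}. On the quantum side, Wei {\em et al.} related the zeros to dynamical phase transitions and obtained accuracy $\delta$ at cost $E^{1/4}/\delta$ \cite{wei}. Tyagi reached the same bound by amplitude estimation, and argued that grouping the terms into blocks, as Hiary does, cannot improve the worst-case query count \cite{tyagi}.

In this Letter we give a periodic drive that removes the three limitations and lowers the exponent $1/4$ (Table~\ref{tab}). Fix $A\ge1$, let $X$ be large, and let $X\le E\le2X$. The notation $\Ot$ hides powers of $\log X$, which may depend on $A$.

\medskip
\noindent{\bf Theorem.} {\em There is a one-period evolution operator $U(E)$, analytic in $E$ and acting on a probe qubit and $O(\log X)$ register qubits, with the following properties.

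(i) Zero is a quasienergy of $U(E)$ if and only if $\zeta(\frac12+iE)=0$. The probe is frozen at these values of $E$ and tunnels at all others.

(ii) $U(E)$ can be implemented to within $X^{-A}$ in operator norm by $\Ot(1)$ one- and two-qubit gates, using $\Ot(1)$ work qubits.

(iii) Let $X^{-A}\le\delta\le1$ and $0<p\le\frac12$. Measurements of the probe give $Z(E)$ to within $\delta$, with probability at least $1-p$, after a total of $O(\Lambda\delta^{-1}\log(1/p))$ periods. Here $C$ is an absolute constant and
\begin{equation}
\Lambda=C X^{1/6}\log X .
\end{equation}

(iv) If lookups in a classical table can be made in superposition at cost $\Ot(1)$, then (i)--(iii) hold with
\begin{equation}
\Lambda=C X^{4/25}\log X .
\end{equation}
The table is computed once for all $E\in[X,2X]$, in time $\Ot(X^{4/25})$.}
\medskip

The lookup in (iv) is the usual model of quantum random-access memory (QRAM) \cite{qram}. Parts (i)--(iii) do not use it.

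Our construction combines the mean-estimation operator of Kothari and O'Donnell \cite{ko} with Hiary's algorithms for exponential sums \cite{theta,hiary}. The new step is to write $\zeta$ exactly as an average of quickly computable block sums whose variance is provably small at every height. This is also why the worst-case argument of Ref.~\cite{tyagi} does not apply: our cost is set by the actual mean square of the blocks, which reflects the cancellation inside them.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|}
\hline
Method & Time\\
\hline
Riemann--Siegel (classical) \cite{edwards} & $E^{1/2}$\\
Hiary (classical) \cite{hiary} & $E^{4/13}$\\
Trapped-ion drive \cite{he21} & $\gtrsim E/\delta$\\
Wei {\em et al.} \cite{wei}, Tyagi \cite{tyagi} & $E^{1/4}/\delta$\\
\hline
This work & $E^{1/6}/\delta$\\
This work, with QRAM & $E^{4/25}/\delta$\\
\hline
\end{tabular}
\caption{{\bf Time to resolve $\zeta(\frac12+iE)$ to accuracy $\delta$.} Factors $E^{o(1)}$ are omitted. The trapped-ion entry is the inverse of the signal size in that scheme.}
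\label{tab}
\end{center}
\end{table}

\subsection{Floquet theory}

We set $\hbar=1$ and write the eigenvalues of the one-period operator as $e^{-i\epsilon T}$, where $T$ is the period and $\epsilon$ a quasienergy.

Exactness alone can be achieved with the Hamiltonian of Ref.~\cite{he21}, $H(t)=J[\sigma_x+\frac12f(t)\sigma_z]$. Let the detuning consist of kicks of area $\pm\pi$, so that its integral alternates between $0$ and $\pi$ and ends the period at $0$. In the rotating frame the Hamiltonian is then $\pm J\sigma_x$. Write $Z=\sum_kz_k$ with real terms, and hold the sign of $z_k$ for a time $t_0|z_k|$. One period gives exactly $\exp(-iJt_0Z\sigma_x)$, so for any $T<\pi/J$ the quasienergies are degenerate if and only if $Z=0$. However, each term needs its own stretch of waveform, and a controller that lists the terms could equally well add them.

A register allows all the terms to act at once. Let it have basis states $|j\rangle$, $0\le j<R$, with $R$ a power of two, and let $|u\rangle=R^{-1/2}\sum_j|j\rangle$. For real numbers $y_j$ put $Y=\sum_jy_j|j\rangle\langle j|$. One period consists of a kick to the probe followed by a reflection of the register:
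\begin{equation}
U=\big(2|u\rangle\langle u|-1\big)\,e^{-2i\sigma_x\arctan Y}.
\label{U}
\end{equation}
For $\sigma_x=1$ this is the operator of Ref.~\cite{ko}. The probe supplies a mirror-image sector $\sigma_x=-1$, so that the levels of the two sectors can cross.

Two averages over $j$ control the dynamics,
\begin{equation}
\mu=\langle y\rangle,\qquad \nu^2=\langle y^2\rangle .
\end{equation}
In {\bf Methods} we show that zero is a quasienergy if and only if $\mu=0$. There is a pair of quasienergies $\pm\epsilon$, with $\epsilon$ of the same sign as $\mu$, which meet at that point. No high-frequency expansion is involved. For $\nu\le1$ and every $n$ we also obtain
\begin{equation}
\big\|\big(U^n-e^{-2in\mu\sigma_x}\big)|0\rangle|u\rangle\big\|\le\nu\,(2+5n|\mu|).
\label{rabi}
\end{equation}

We will arrange that $\nu\le1/100$. If $\mu=0$, the probability of finding the probe in $|1\rangle$ is then at most $4\times10^{-4}$ after any number of periods. If $\mu\ne0$, it exceeds $0.99$ when $n$ is the integer nearest to $\pi/(4|\mu|)$. This is the meaning of ``frozen'' and ``tunnels'' in (i).

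\subsection{The drive and its readout}

Let $N=\lceil4X\rceil$ and write
\begin{equation}
\zeta(s)=D(E)+r(E),\qquad D(E)=\sum_{1\le n<N}n^{-1/2-iE}.
\end{equation}
The remainder $r$ is small and quick to compute. We cover the integers below $N$ by overlapping blocks of width about $1/W$ in $\log n$, so that each integer lies in exactly $N$ blocks. We take
\begin{equation}
W=\lceil X^{1/3}\rceil\quad\text{or}\quad W=\lceil X^{8/25}\rceil ,
\end{equation}
the second choice being for part (iv). Let $S_j$ be the sum of $n^{-s}$ over block $j$. The kick strengths are
\begin{equation}
y_j=\frac1\Lambda\,\mathrm{Re}\Big[e^{i\theta(E)}\Big(\frac RN S_j+r\Big)\Big],
\label{drive}
\end{equation}
with $\Lambda=CW^{1/2}\log X$. Because $\sum_jS_j=ND$, their mean is exactly
\begin{equation}
\mu=Z(E)/\Lambda .
\end{equation}

The width is chosen so that $E\log n$ is essentially a quadratic polynomial on each block, or a cubic one for (iv). Each $y_j$ can then be computed in time $\Ot(1)$, and hence for all $j$ in superposition.

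The gain comes from cancellation within the blocks. For $W\approx E^{1/3}$ and $n\approx E^{1/2}$, there are about $E^{1/3}$ disjoint blocks, each with $E^{1/6}$ terms of size $E^{-1/4}$. Adding absolute values gives the normalization $E^{1/4}$ of Refs.~\cite{wei,tyagi}. Square-root cancellation in each block would give $E^{1/6}$. Some blocks do not cancel, but Eq.~\eqref{rabi} depends only on the mean square. In {\bf Methods} we bound this by a local average of $|\zeta|^2$, and so prove that $\nu\le1/100$ for every $E\in[X,2X]$.

The probe is read out in the state $|i\rangle=(|0\rangle+i|1\rangle)/\sqrt2$. By Eq.~\eqref{rabi}, its population after $n$ periods satisfies
\begin{equation}
\Big|P_n-\frac12+\frac12\sin\frac{4nZ(E)}{\Lambda}\Big|\le\nu\,(2+5n|\mu|).
\label{P}
\end{equation}
A value of $Z$ of size $\delta$ thus becomes visible after about $\Lambda/\delta$ periods. To measure $Z$, we subtract a constant from all the $y_j$ and adjust it until the probe freezes.

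\subsection{Locating the zeros}

Suppose that an interval in $[X,2X]$ of length at most one contains a zero, and that $|Z'|\ge\kappa$ on it. To locate the zero to within $\eta$, measure $Z$ with $\delta=\kappa\eta/2$, assumed to lie in the range of (iii). If the estimate has modulus at most $\delta$, the point is within $\eta$ of the zero. Otherwise the sign of $Z$ is known. Starting from the endpoints and bisecting, we find the zero in time $\Ot(\Lambda/\kappa\eta)$.

At almost all heights no assumption about slopes is needed. The unconditional moment bound of Selberg and Tsang \cite{selberg} states that, for each fixed integer $k\ge1$,
\begin{equation}
\int_X^{2X}\big(\log|Z(t)|\big)^{2k}dt=O\big(X(\log\log X)^k\big).
\end{equation}
Hence $|Z|<\delta_0=e^{-\sqrt{\log X}}$ on a fraction $O((\log\log X/\log X)^k)$ of $[X,2X]$.

Fix $B>0$, divide $[E,E+1]$ into $\lceil(\log X)^B\rceil$ equal cells, and take $k\ge B+2$. By a union bound, $|Z|\ge\delta_0$ at every cell boundary, except for a fraction $O(1/\log X)$ of the heights $E\in[X,2X-1]$. For all other $E$, measurements with $\delta=\delta_0/2$ determine every sign with high probability. They identify precisely the cells containing an odd number of zeros of $Z$, counted with multiplicity. The total time is $X^{1/6+o(1)}$, or $X^{4/25+o(1)}$ with QRAM.

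\subsection{Conclusions}

We have constructed a Floquet system whose tunneling stops exactly at the Riemann zeros on the critical line, and which measures $Z(E)$ polynomially faster than earlier quantum schemes. Without QRAM it is also faster than Hiary's classical algorithm whenever $\delta\ge E^{-c}$ with $c<11/78$. Classical methods remain preferable for very high precision or for long runs of consecutive zeros \cite{os}. We report no experiment. The drive needs an error-corrected register, and we have not optimized constants or logarithms.

Further progress is tied to number theory. Any drive of the form \eqref{U} with $\mu=Z/\Lambda$ and $\nu\le1$ proves that $|Z(E)|\le\Lambda$. Our first exponent, $1/6$, is that of the classical Weyl bound for $\zeta$. Our second, $0.16$, is within $0.006$ of the exponent $13/84$ in Bourgain's bound \cite{bourgain}. A drive of this form with an exponent below $13/84$ would therefore improve that bound too.

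\section{Methods}

\subsection{Quasienergies and dynamics}

The analysis here follows Ref.~\cite{ko}. In the sector $\sigma_x=1$, Eq.~\eqref{U} becomes
\[
U_+=(2|u\rangle\langle u|-1)(1-iY)(1+iY)^{-1}.
\]
The other sector is obtained by $Y\to-Y$.

Write an eigenvector as $(1+iY)|\chi\rangle$, with eigenvalue $e^{-i\phi}$, $|\phi|<\pi$, and put $\tau=\tan(\phi/2)$. The eigenvalue equation is equivalent to
\begin{equation}
(1+\tau Y)|\chi\rangle=(1+i\tau)\,|u\rangle\langle u|(1-iY)|\chi\rangle .
\label{eig}
\end{equation}
At $\tau=0$ this forces $|\chi\rangle\propto|u\rangle$, and then reads $1=1-i\mu$. So zero is a quasienergy if and only if $\mu=0$, and it then occurs once in each sector.

Now let $I$ be the interval around $\tau=0$ on which all $1+\tau y_j>0$. There Eq.~\eqref{eig} has the solution $|\chi\rangle=(1+\tau Y)^{-1}|u\rangle$ precisely when
\begin{equation}
G(\tau)=\Big\langle\frac{y-\tau}{1+\tau y}\Big\rangle=0 .
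\end{equation}
We have $G(0)=\mu$ and $G'=-\langle(1+y^2)/(1+\tau y)^2\rangle<0$. Also $G$ is positive near the left end of $I$ and negative near the right end, whether these are finite or infinite. It therefore has exactly one root in $I$, with the sign of $\mu$. This gives the pair $\pm\epsilon=\pm(2/T)\arctan\tau$.

For the dynamics let $|v\rangle=(1+iY)|u\rangle$, so that $\|v-u\|=\nu$ and $\|v\|^2=1+\nu^2$. Direct substitution gives
\begin{equation}
U_+|v\rangle=|v\rangle-2i\mu|u\rangle .
\end{equation}
Using $|1-2i\mu-e^{-2i\mu}|\le2\mu^2$ and $|\mu|\le\nu\le1$, we find
\[
\|(U_+-e^{-2i\mu})v\|\le2\mu^2\|v\|+2|\mu|\nu\le5|\mu|\nu .
\]
Over $n$ periods this error grows by at most a factor $n$, and replacing $v$ by $u$ adds at most $2\nu$. The same holds in the other sector with $\mu\to-\mu$, which proves Eq.~\eqref{rabi}. Equation~\eqref{P} follows, since the probabilities of an outcome in two unit vectors differ by at most the distance between them.

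\subsection{Driving function derivation}

{\em The remainder.} Euler--Maclaurin summation (Ref.~\cite{edwards}, Sec.~6.4) expresses $r$ as
\begin{align}
&\frac{N^{1-s}}{s-1}+\frac{N^{-s}}2\nonumber\\
&\quad+\sum_{k=1}^{L}\frac{B_{2k}}{(2k)!}\,\frac{s(s+1)\cdots(s+2k-2)}{N^{s+2k-1}},
\label{em}
\end{align}
with an error at most $|s+2L+1|$ times the first omitted term. Let $X/2\le\mathrm{Im}\,s\le5X/2$ and $L=O(\log X)$. Every factor $s+m$ then has modulus at most $N$, so the $k$th term is at most $4(2\pi)^{-2k}N^{-1/2}$. It follows that $r=O(X^{-1/2})$ in this range, and that $r$ can be computed to any fixed negative power of $X$ in time $\Ot(1)$. Stirling's series does the same for $\theta$.

{\em The blocks.} Let $R$ be the least power of two with $R\ge WN\log N+3N$, so that $R/N=O(W\log X)$. For $0\le j<R+N$, let $x_j$ be a rational approximation to $\exp[(j-2N)/WN]$, computed by a fixed algorithm in time $\Ot(1)$, such that
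\begin{equation}
|WN\log x_j-(j-2N)|<\tfrac12 .
\label{grid}
\end{equation}
The $x_j$ are increasing and do not depend on $E$. For $0\le j<R$, block $j$ consists of the integers $1\le n<N$ with $x_j\le n<x_{j+N}$. It may be empty.

Let $j_n$ be the largest index with $x_{j_n}\le n$. By Eq.~\eqref{grid},
\begin{equation}
-\tfrac12<WN\log n-(j_n-2N)<\tfrac32 ,
\label{jn}
\end{equation}
and in particular $N\le j_n<R$. The integer $n$ lies in block $j$ if and only if $j_n-N<j\le j_n$. It therefore lies in exactly $N$ blocks, which gives $\sum_jS_j=ND$ and $\mu=Z/\Lambda$.

{\em The mean square.} Two integers $m$ and $n$ share $(N-|j_m-j_n|)_+$ blocks, where $x_+=\max(x,0)$. By Eq.~\eqref{jn}, this number differs by less than $2$ from $N(1-W|\log(m/n)|)_+$. As in Gallagher's lemma \cite{gallagher}, we use
\[
(1-W|x|)_+=\int F(t)e^{itx}dt,\quad F(t)=\frac{2W\sin^2(t/2W)}{\pi t^2}.
\]
Expanding $|S_j|^2$, and bounding the error by $2(\sum_{n<N}n^{-1/2})^2\le8N$, we obtain
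\begin{equation}
\frac1N\sum_j|S_j|^2\le\int F(t)\,|D(E+t)|^2dt+8 .
\label{fejer}
\end{equation}
Note that $F(t)=O(W/(W^2+t^2))$.

For $|t|\le X/2$ we have $|D(E+t)|\le|Z(E+t)|+O(X^{-1/2})$. Heath-Brown and Huxley \cite{hbh} proved that
\begin{equation}
\int_0^VZ(t)^2dt=V\log V+c_0V+O\big(V^{7/22+o(1)}\big),
\end{equation}
with $c_0$ a constant. Since $7/22<8/25<1/3$, the error term is $o(W)$ for $V\le3X$ and either choice of $W$. Each interval of length $W$ in our range therefore contributes $O(W\log X)$ to $\int|D|^2$. On the $k$th such interval from $t=0$ we have $F=O(1/[W(1+k^2)])$. Summing over $k$ gives $O(\log X)$.

For $|t|>X/2$ we use the mean value theorem for Dirichlet polynomials \cite{mv}. It bounds $\int|D|^2$ over any interval of length $X$ by $O((X+N)\log N)$. On the $k$th such interval $F=O(W/k^2X^2)$, so this range contributes $O(WX^{-1}\log X)$.

The right side of Eq.~\eqref{fejer} is thus $O(\log X)$, uniformly in $E$. By Eq.~\eqref{drive},
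\begin{equation}
\Lambda^2\nu^2\le\frac{2R}{N^2}\sum_j|S_j|^2+2|r|^2=O(W\log^2X).
\end{equation}
A large enough absolute constant $C$ gives $\nu\le1/100$. Together with the previous subsection, this proves (i) for both choices of $W$.

\subsection{Circuit details}

It suffices to compute $S_j$ from $j$ in time $\Ot(1)$, to any prescribed negative power of $X$. Indeed, that computation can be made reversible \cite{bennett} and extended to give $\arctan y_j$. We then apply one controlled rotation of the probe for each bit of this angle, and uncompute. The reflection in Eq.~\eqref{U} takes $O(\log R)$ further gates.

{\em Reduction to polynomial phases.} Use the binary expansion of the length of the block to split it into $O(\log X)$ runs $a,a+1,\dots,a+K$, with $K+1$ a power of two. A run with $K=0$ is evaluated directly. For the others, Eq.~\eqref{grid} gives $K\le2a/W$.

Take $d=2$ for $W=\lceil X^{1/3}\rceil$ and $d=3$ for $W=\lceil X^{8/25}\rceil$, so that $W^{d+1}\ge X$. Expanding the logarithm, we have
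\begin{equation}
(a+k)^{-s}=a^{-s}\,e^{2\pi i(\alpha_1k+\dots+\alpha_dk^d)}\,g(k/K),
\end{equation}
where $\alpha_q=(-1)^qE/(2\pi qa^q)$ and
\[
g(z)=\Big(1+\frac{Kz}a\Big)^{-1/2}\exp\Big[iE\sum_{q>d}\frac{(-Kz/a)^q}{q}\Big].
\]
For $|z|\le2$ we have $|Kz/a|\le4/W$, so $g$ is analytic there and bounded by an absolute constant. Its Taylor coefficients are therefore $O(2^{-\ell})$. Truncating at $\ell=L$ changes the sum over the run by $O(N2^{-L})$, so $L=O(\log X)$ suffices. The retained coefficients are computed by power-series arithmetic in time $\Ot(1)$. It remains to evaluate, for $\ell\le L$,
\begin{equation}
\Theta_\ell=\sum_{k=0}^K(k/K)^\ell\,e^{2\pi i(\alpha_1k+\dots+\alpha_dk^d)} .
\end{equation}

{\em Quadratic phases.} Hiary's theorem on truncated theta functions \cite{theta} states the following. For $d=2$ and arbitrary $\alpha_1,\alpha_2$ modulo one, $\Theta_\ell$ can be computed to within $\xi$ by a number of bit operations polynomial in $\ell+1$ and $\log(K/\xi)$. This proves (ii).

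{\em Cubic phases.} Put $M=X^{1/25}$. For $d=3$,
\[
|\alpha_3|K^3\le\frac{2X}{6\pi}\,\frac{8}{W^3}\le M .
\]
Hiary's theorem on cubic sums \cite{hiary} states the following. Fix $K$, $\ell$, $\xi$ and $0\le\lambda\le1$. After a precomputation whose time and storage are $K^{4\lambda}$ times a polynomial in $\ell+1$ and $\log(K/\xi)$, any $\Theta_\ell$ with $0\le\alpha_3\le K^{\lambda-3}$ can be computed to within $\xi$ in time polynomial in the same two quantities. For $K\ge M$ we apply this with $K^\lambda=M$, conjugating to change the sign of $\alpha_3$. The precomputation costs $\Ot(M^4)$.

For $K<M$ we tabulate $\Theta_\ell$ directly. Take $\alpha_1$ and $\alpha_2$ in $[0,1)$ on grids of spacing $1/(K+1)$ and $1/K^2$, and take $|\alpha_3|\le(M+1)/K^3$ on a grid of spacing $1/K^3$. There are $O(K^2M)$ pairs $(\alpha_2,\alpha_3)$. For each, one fast Fourier transform covers all $\alpha_1$, so the cost is $\Ot(K^3M)\le\Ot(M^4)$. Rounding the true coefficients to this grid multiplies $g(z)$ by $\exp[2\pi i(c_1z+c_2z^2+c_3z^3)]$ with $|c_q|\le1$. This factor is bounded for $|z|\le2$, so we include it in $g$ before truncating.

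Only $O(\log X)$ values each of $K$ and $\ell$ occur. All the tables together thus cost $\Ot(M^4)=\Ot(X^{4/25})$, and none depends on $E$. With them, $S_j$ is obtained from $\Ot(1)$ operations and lookups. This proves (ii) in the setting of (iv).

\subsection{Readout details}

We maintain an estimate $c$ with $|\mu-c|\le w$, starting from $c=0$ and $w=1/100$. In each round we drive with $y_j-c$ in place of $y_j$, for $n=\lfloor1/(4w)\rfloor\ge1/(5w)$ periods. The shifted strengths have mean $\mu-c$, and mean square at most $\nu^2+w^2\le2\times10^{-4}$. The angle $\varphi=4n(\mu-c)$ lies in $[-1,1]$. Equation~\eqref{rabi} then gives
\begin{equation}
|P_n-\tfrac12(1-\sin\varphi)|\le0.046 .
\end{equation}

Implement each period to within $X^{-A-2}$, so that gate errors change $P_n$ by less than $0.004$. By Hoeffding's inequality, $O(\log(1/p'))$ repetitions estimate $P_n$ to within $0.02$, except with probability $p'$. We then know $\sin\varphi$ to within $0.14$. Since $\cos1>0.54$, we know $\varphi$ to within $0.26$, and $\mu$ to within $0.26/(4n)<w/2$. We update $c$ and halve $w$.

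After $m=\lceil\log_2(\Lambda/100\delta)\rceil$ rounds, $\Lambda c$ is within $\delta$ of $Z(E)$. In round $k=0,\dots,m-1$ we take $p'=2^{k-m}p$, so the total failure probability is below $p$. The total number of periods is
\[
O\Big(\sum_{k<m}2^k\big[m-k+\log(1/p)\big]\Big)=O\Big(\frac\Lambda\delta\log\frac1p\Big).
\]
This proves (iii), and completes the proof of (iv).

\section{Data availability}
No experimental or numerical data were generated.

\end{document}
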